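\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\fn{\mathfrak n}
\def\fb{\mathfrak b}
\def\Op{\mathop{\rm Op}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{H\"ormander-Type Uniqueness Theorem for Stochastic Partial
Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a uniqueness theorem for stochastic partial differential
equations of any order, across general hypersurfaces, with
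characteristics of arbitrary and variable multiplicity. The hypothesis
is H\"ormander's pseudo-convexity condition with an explicit It\^o
correction, which can have the favorable sign. As a consequence, for
all hyperbolic and all real elliptic operators, an arbitrarily small
non-degenerate noise gives uniqueness across every hypersurface that is
crossed backward in time, even if it is characteristic or not
pseudo-convex. A sufficiently strong noise does so for every operator
with real principal part. An example shows that the orientation in time
cannot be dispensed with. We also extend Calder\'on's theorem to
principal coefficients that are It\^o processes.
\end{abstract}

\section{Introduction and the main results}

The theory of uniqueness in the Cauchy problem with non-analytic
coefficients rests on two theorems. Calder\'on \cite{C} proved
uniqueness when the characteristics are simple. H\"ormander
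\cite[Chapter VIII]{H63} proved it across strongly pseudo-convex
hypersurfaces. Without such conditions uniqueness may fail, even for
smooth coefficients. This happens for real elliptic operators of higher
order \cite{P61}, for weakly hyperbolic operators \cite{CJS}, and for
the wave operator across time-like hypersurfaces \cite{K,AB}.

For stochastic partial differential equations (SPDEs for short), Liu
and Zhang \cite{LZ1} obtained the analogue of Calder\'on's theorem for
the hypersurface $t=0$. They treated certain double characteristics in
\cite{LZ2}. Other hypersurfaces have been studied for stochastic wave
equations, by L\"u and Yin \cite{LY} and by Liao and L\"u \cite{LL}.
Liao and L\"u discovered that the quadratic variation can enter a
Carleman estimate with a good sign. For $\partial_t^2-\Delta$ with a
non-degenerate noise $b\,u_t\,dW$, they proved uniqueness from
$\{\psi>0\}$ when $\psi_t>0$ and a matrix built from the Hessian of
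$\psi$ is non-negative. This covers characteristic hypersurfaces. They
left open the problem of relaxing that convexity assumption. The
purpose of this paper is to give a stochastic form of H\"ormander's
theorem for operators of any order, and to show that in one direction
of time the noise replaces both convexity and simplicity of the
characteristics.

Let $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\mathbb P)$ be a
filtered probability space satisfying the usual conditions, and let
$W=(W_1,\dots,W_d)$ be a standard Brownian motion on it. All processes
are progressively measurable. Let $T>0$, let $U\subset\R^n$ be open,
and write $z=(t,x)$, $\zeta=(\tau,\xi)$, $D=-i\partial$. Let
$$
p(z,\omega,\zeta)=\tau^m+\sum_{k=0}^{m-1}\sum_{|\alpha|=m-k}
a_\alpha(z,\omega)\xi^\alpha\tau^k,
$$
and let $q=(q_1,\dots,q_d)$, where each $q_l(z,\omega,\zeta)$ is a
homogeneous polynomial of degree $m-1$ in $\zeta$. We study the equation
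\begin{equation}\label{eq}
\frac1i\,dD_t^{m-1}u+\big(p(z,D)-D_t^m\big)u\,dt
=f\,dt+\sum_{l=1}^d\big(q_l(z,D)u+g_l\big)\,dW_l
\quad\mbox{in }(0,T)\times U,
\end{equation}
where, for some constant $C$,
\begin{equation}\label{lot}
|f|\le C\sum_{|\beta|\le m-1}|D_z^\beta u|,\qquad
|g|\le C\sum_{|\beta|\le m-2}|D_z^\beta u|.
\end{equation}
A solution is a process with
$D_t^ju\in L^2_{\mathcal F}(\Omega;C([0,T];H^{m-1-j}(U)))$ for $j<m$
that satisfies (\ref{eq}) in the sense of distributions in $x$.

Fix $z_0=(t_0,x_0)\in[0,T]\times U$ and a smooth real function $\psi$
with $\psi(z_0)=0$ and $N=d\psi(z_0)\ne0$. We say that \emph{uniqueness
holds across $\psi$ at $z_0$} if every solution that vanishes a.s. in
$\{\psi>0\}$ near $z_0$ vanishes a.s. in a neighborhood of $z_0$.
Neighborhoods are deterministic and relative to $[0,T]\times U$. If
$t_0\in\{0,T\}$, we consider only solutions whose Cauchy data
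$D_t^ju(t_0)$, $j<m$, also vanish near $x_0$.

Our hypotheses involve the following quantities attached to a
deterministic pair $(p,q)$. Write
$\{a,b\}=a_\zeta\cdot b_z-a_z\cdot b_\zeta$. For a real function
$\varphi$ and $\lambda\ge0$, put
$p_\varphi(z,\zeta)=p(z,\zeta+i\lambda\,d\varphi(z))$ and
$$
c_\varphi(z,\zeta,\lambda)=\frac{\{\overline{p_\varphi},p_\varphi\}}{2i\lambda}
\quad(\lambda>0),\qquad
c_\varphi(z,\zeta,0)=\Re\{\bar p,\{p,\varphi\}\}.
$$
Let $\mathbb S_+=\{(\xi,\lambda):|\xi|^2+\lambda^2=1,\ \lambda\ge0\}$.
For $(\xi,\lambda)\in\mathbb S_+$, denote by $\tau_k$ the distinct
roots of $\tau\mapsto p(z_0,(\tau,\xi)+i\lambda N)$ and by $m_k$ their
multiplicities. Put $\zeta_k=(\tau_k,\xi)+i\lambda N$. We call $\tau_k$
\emph{critical} if it is real and $\{p,\psi\}(z_0,\zeta_k)=0$. Set
$$
r_k=\begin{cases}
\displaystyle\mathop{\rm Res}_{\tau=\tau_k}
\frac{\{p,\psi\}}{p}(z_0,\tau,\xi)
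&\mbox{if $\lambda=0$ and $\tau_k$ is real},\\[2mm]
-m_k\Im\tau_k&\mbox{otherwise}.
\end{cases}
$$
We assume the following.

\begin{enumerate}
\item[\bf(H1)] Almost surely, $(p,q)$ belongs to a fixed set $\cC$ of
deterministic pairs, which is compact for the topology of
$C^\infty([0,T]\times U)$ on the coefficients.
\item[\bf(H2)] There is $\varepsilon_0>0$ such that, for all
$(p,q)\in\cC$, all $z$ and all $|\xi|=1$, the roots of $p(z,\cdot,\xi)$
in the strip $|\Im\tau|<\varepsilon_0$, counted with multiplicity, are
symmetric about the real axis.
\item[\bf(H3)] For each $(p,q)\in\cC$ and
$(\xi,\lambda)\in\mathbb S_+$ there are numbers $\theta_j>0$, one for
each root, such that
\begin{equation}\label{pc}
\theta_k\,c_\psi(z_0,\tau_k,\xi,\lambda)
+\Big(\sum_j\theta_jr_j\Big)|q(z_0,\zeta_k)|^2>0
\quad\mbox{for every critical root }\tau_k.
\end{equation}
\end{enumerate}

By Ascoli's theorem, (H1) only says that the derivatives of the
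coefficients are locally bounded uniformly in $\omega$. Hypothesis (H2)
holds whenever $p$ is real. It implies that the $r_k$ are real (see
Section 3). Our main result is the following.

\begin{theorem}\label{main}
Under (H1)--(H3), uniqueness holds for (\ref{eq})--(\ref{lot}) across
$\psi$ at $z_0$.
\end{theorem}

For $q=0$, (H3) is H\"ormander's strong pseudo-convexity. At a given
$(\xi,\lambda)$ there are two simple ways to satisfy (\ref{pc}).

\begin{enumerate}
\item[(a)] \emph{$c_\psi>0$ and $r_k=0$ at all critical roots.} Take
$\theta_k=1$ at these roots, and $\theta_j$ small at the others. A
simple critical root always has $r_k=0$. So for strictly hyperbolic
operators H\"ormander's condition suffices, however large the noise is.
Compare \cite[Theorem 2.2]{LL}, where the convexity has to dominate the
noise.
\item[(b)] \emph{$q(z_0,\zeta_k)\ne0$ at all critical roots, and
$r_j>0$ at some non-critical root.} Take this $\theta_j$ large. Then
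$c_\psi$ plays no role.
\end{enumerate}

For $\psi=-t$, the critical roots come from the multiple roots of $p$
with imaginary part $-\lambda$. Hence (b) gives the following.

\begin{corollary}\label{initial}
Assume (H1) and (H2), and let $t_0=0$. Suppose that for all
$(p,q)\in\cC$ and $\xi\ne0$, and for every multiple root $\tau$ of
$p(z_0,\cdot,\xi)$ with $\Im\tau\le0$, we have $q(z_0,\tau,\xi)\ne0$
and some other root has smaller imaginary part. Then every solution
with zero initial data vanishes near $z_0$.
\end{corollary}

The theorem of \cite{LZ1} is contained in the case without multiple
roots. With a non-degenerate noise, only the fastest growing modes need
to be simple.

In the opposite direction of time much more is true. For real $p$, let
$$
X=\partial_t+\frac1m\sum_{|\alpha|=1}a_\alpha\partial_x^\alpha,\qquad
X(z,\zeta)=\tau+\frac1m\sum_{|\alpha|=1}a_\alpha\xi^\alpha.
$$
For the wave operator, $X=\partial_t$. We say that the hypersurface is
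\emph{crossed backward in time} if $X\psi(z_0)>0$, that is, if $X$
points into the side where $u$ is known to vanish. We call $p$
\emph{hyperbolic} if it extends smoothly to a neighborhood of
$[0,T]\times U$ and has only real roots $\tau$ there for real $\xi$.
Nothing is assumed about their multiplicities.

\begin{theorem}\label{back}
Assume (H1). Suppose that for each $(p,q)\in\cC$ the symbol $p$ is
real, $X\psi(z_0)>0$, and $q(z_0,\zeta_k)\ne0$ at all critical roots.
Then uniqueness holds across $\psi$ at $z_0$, provided that each
$(p,q)\in\cC$ satisfies, at $z_0$,
\begin{equation}\label{fold}
\{p,\{p,\psi\}\}+m\,(X\psi)\,|q|^2>0
\quad\mbox{for all real $\zeta\ne0$ with }
p=\partial_\tau p=\{p,\psi\}=0.
\end{equation}
Condition (\ref{fold}) is automatic if $p$ is hyperbolic or elliptic.
For arbitrary real $p$, it holds once $q$ is multiplied by a
sufficiently large constant.
\end{theorem}

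For example, the noise
$\kappa\big(D_t^{m-1}u\,dW_1+\sum_jD_{x_j}^{m-1}u\,dW_{j+1}\big)$
satisfies the non-vanishing condition for every $p$, every $\psi$ and
every $\kappa\ne0$. We do not know whether (\ref{fold}) can be omitted
for small noise and general real $p$. For hyperbolic equations the
theorem has a global form, which says that a wave can never leave a
region completely.

\begin{corollary}\label{tube}
Assume (H1), with $p$ deterministic and hyperbolic. Suppose that, for
all members of $\cC$ and all $z$, we have $q(z,\zeta)\ne0$ at each zero
$\zeta\in\mathbb C^{1+n}\setminus\{0\}$ of $p(z,\cdot)$ which is real
or satisfies $\Im X(z,\zeta)>0$. If the Cauchy data of a solution $u$
vanish a.s. on $\{T\}\times G$, with $G\subset U$ open, then $u$
vanishes near every integral curve of $X$ in $(0,T]\times U$ that ends
in $\{T\}\times G$.
\end{corollary}

This applies to
$du_t=(\sum a^{jk}(t,x)\partial_j\partial_ku+f)\,dt+b\,u_t\,dW$ with
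$(a^{jk})$ positive definite and $|b|\ge c>0$. If $u(T)=u_t(T)=0$ on
$G$, then $u=0$ on $[0,T]\times G$. Travelling waves show that this is
false for $b=0$. For smooth $b$, Theorem \ref{back} thus removes the
convexity assumption from \cite[Theorem 2.1]{LL} altogether. (Less
regularity of $b$ is needed in \cite{LL}.)

The condition $X\psi>0$ cannot be weakened to $X\psi\ge0$, whatever the
strength of the noise.

\begin{theorem}\label{counter}
Let $n=2$ and $\kappa\in\R$. There are a disc $U=\{|x|<\varrho\}$ with
$\varrho>1$ and a solution of
$$
du_t=(\Delta u+f)\,dt+i\kappa u_t\,dW_1,\qquad |f|\le C(|u|+|u_t|),
$$
whose support is a.s. $[0,T]\times\{1\le|x|<\varrho\}$.
\end{theorem}

Here $p=\tau^2-|\xi|^2$, $q=\kappa\tau$ and $\psi=1-|x|$. For
$\kappa\ne0$ all hypotheses of Theorem \ref{back} hold, except that
$X\psi=0$.

Finally, under Calder\'on's condition the smoothness in time required
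in (H1) and in \cite{LZ1} is unnecessary, and the noise needs no
regularity at all.

\begin{theorem}\label{rough}
Suppose that $da_\alpha=\dot a_\alpha\,dt+\sum_la_\alpha^l\,dW_l$,
where $a_\alpha$, $\dot a_\alpha$, $a_\alpha^l$ and each of their
$x$-derivatives are bounded uniformly in $(z,\omega)$. Suppose that for
$z$ near $z_0$ the polynomial $p(z,\omega,\cdot)$ stays a.s. in a
compact set $\mathcal P$ of polynomials that satisfy the condition in
(H2) and have no critical root for any $(\xi,\lambda)\in\mathbb S_+$.
Then uniqueness holds across $\psi$ at $z_0$ for (\ref{eq}) with $q=0$
and
$$
|f|+|g|\le C\sum_{|\beta|\le m-1}|D_z^\beta u|.
$$
\end{theorem}

Such coefficients are in general only H\"older continuous in $t$, of
any order less than $1/2$. For deterministic H\"older coefficients
Calder\'on's theorem is false, both for elliptic and for strictly
hyperbolic operators \cite{P63,CJS}.

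The proofs use Calder\'on's idea of separating the roots. We separate
them in the variable dual to $t$, whatever the hypersurface, because a
change of the time variable would destroy the It\^o structure. We never
diagonalize. Instead, we apply It\^o's formula to one B\'ezout form for
each cluster of roots. B\'ezout forms are classical in the energy
method for hyperbolic equations, and our use of them is close to the
differential quadratic forms of \cite[Chapter VIII]{H63}. Section 2
contains these estimates. Theorem \ref{main} is proved in Section 3,
and the remaining results in Sections 4 and 5.

\section{Stochastic pseudo-differential operators with a parameter}

Let $I$ be a compact time interval and
$\Lambda=(|\xi|^2+\lambda^2)^{1/2}$. A \emph{symbol of order $s$} is an
adapted function $a(t,\omega,x,\xi,\lambda)$ with
$|\partial_x^\alpha\partial_\xi^\beta a|\le
C_{\alpha\beta}\Lambda^{s-|\beta|}$ for $x\in\R^n$ and $\lambda\ge1$.
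This is a version with a parameter of the classes in \cite{LZ1}. We
write $\Op(a)$ for the Weyl quantization in $x$, $\{\cdot,\cdot\}_x$
for the Poisson bracket in $(x,\xi)$, and $\|\cdot\|$ for the norm of
$L^2(\R^n)$. The following standard facts
\cite[Sections 18.5--18.6]{H3} hold for matrix symbols, uniformly in
$(t,\omega)$.

\begin{enumerate}
\item[(S1)] $\Op(a)^*=\Op(a^*)$ and $\Op(a)\Op(b)=\Op(a\#b)$. If $a,b$
have orders $s,s'$, then $a\#b-ab-\frac1{2i}\{a,b\}_x$ has order
$s+s'-2$. If $s\le0$, then $\|\Op(a)\|\le C\lambda^s$.
\item[(S2)] If $a$ is Hermitian of order $0$ and $a\ge2c>0$, then
$(\Op(a)w,w)\ge(c-C\lambda^{-1})\|w\|^2$. If $a$ has order $0$ and
$|a|\le C_0$, then $\|\Op(a)\|\le C_0+1$ for large $\lambda$.
\item[(S3)] If $a$ has order $0$ and vanishes for $x$ in a ball, then
$\|\Op(a)w\|\le C\lambda^{-1}\|w\|$ for $w$ supported in the concentric
ball of half the radius.
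\end{enumerate}

A \emph{parameter field} is a process $Y(t,\omega,x)$, with values in a
compact subset $\mathcal Y$ of a Euclidean space, such that
$dY=\dot Y\,dt+\sum_lY^l\,dW_l$, where $Y,\dot Y,Y^l$ and each of their
$x$-derivatives are uniformly bounded. Let $a(Y,\xi,\lambda)$ be smooth
for $(\xi,\lambda)\ne0$, $\lambda\ge0$, and homogeneous of degree $s$
in $(\xi,\lambda)$. After substitution of $Y$, it is a symbol of order
$s$. By It\^o's formula, $da=\dot a\,dt+\sum_la^l\,dW_l$ with symbols
$\dot a,a^l$ of order $s$.

Let $P(\tau)=\tau^m+\sum_{j<m}P_j\tau^j$, where $P_j$ is a homogeneous
polynomial of degree $m-j$ in $(\xi,\lambda)$ depending smoothly on
$Y$. Put $e(\tau)=(1,\tau,\dots,\tau^{m-1})^\top$ and
$e_m=(0,\dots,0,1)^\top$. The companion matrix $\cA$ of $P$ is defined by
\begin{equation}\label{comp}
\cA\,e(\tau)=\tau e(\tau)-P(\tau)e_m.
\end{equation}
Its eigenvectors are the multiples of $e(\tau)$ with $P(\tau)=0$. We
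identify a row vector $b$ with the polynomial $b(\tau)=b\,e(\tau)$, and
a matrix $h$ with the polynomial
$h(\tau,\sigma)=e(\sigma)^*h\,e(\tau)$ in two real variables.

Let $L={\rm diag}(\Lambda^{m-1},\dots,\Lambda,1)$ and
$\nn V=\|\Op(L)V\|$. The order of a row $b$ means that of $bL^{-1}$,
and the order of a Hermitian form $h$ means that of $L^{-1}hL^{-1}$.
The same convention applies to degrees of homogeneity and to pointwise
bounds. Note that $L\cA L^{-1}$ has order $1$.

In this section $V$ is a process with
$\Op(L)V\in L^2_{\mathcal F}(\Omega;C(I;L^2))$ which vanishes at both
ends of $I$ and satisfies
\begin{equation}\label{sys}
\frac1i\,dV=\big(\Op(\cA)V+e_mF\big)dt+e_m\sum_lG_l\,dW_l,
\qquad F,G_l\in L^2_{\mathcal F}(I;L^2(\R^n)).
\end{equation}
In proving the two propositions below we may assume that $V$, $F$ and
$G$ take values in every Sobolev space. Indeed, mollify in $x$. Only
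the last row of $\cA$ is non-constant, so the commutator can be
included in $F$. It tends to zero in $L^2_{\mathcal F}(I;L^2)$ by
Friedrichs' lemma and dominated convergence, and the asserted
inequalities pass to the limit.

Let $h(Y,\xi,\lambda)$ be Hermitian and homogeneous of degree at most
$0$. It\^o's formula for $(\Op(h)V,V)$ gives
\begin{equation}\label{ito}
\begin{aligned}
0=\E\int_I\Big[&\big(\Op\big(\dot h+i(h\#\cA-\cA^*\#h)\big)V,V\big)
+2\Re\big(iF,\Op(e_m^*h)V\big)\\
&+\sum_l\big(\Op(e_m^*he_m)G_l,G_l\big)
+2\Re\sum_l\big(iG_l,\Op(e_m^*h^l)V\big)\Big]dt.
\end{aligned}
\end{equation}
To justify this, apply the finite-dimensional formula to finite rank
projections of $V$ and pass to the limit. The stochastic integrals have
mean zero by the Burkholder--Davis--Gundy inequality.

\subsection{The estimate attached to a factor}

Let $\rho$ be either $\lambda$ or $\Lambda$, and let
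$\chi(Y,\xi,\lambda)$ be real, smooth and homogeneous of degree $0$.
Let $A,S,R$ be polynomials in $\tau$ whose coefficients are smooth
functions of $(Y,\xi,\lambda)$ near $\supp\chi$. We assume that:
\begin{itemize}
\item $A$ and $R$ are monic of degrees $k$ and $m-k$, and $\deg S<k$;
\item $A,S,R$ are homogeneous in $(\tau,\xi,\lambda)$ of degrees $k$,
$k-1$ and $m-k$;
\item $A$ and $S$ are real and, for the values of $Y$ that occur,
\begin{equation}\label{fac}
P=(A+i\rho S)R\quad\mbox{near }\supp\chi.
\end{equation}
\end{itemize}
Let $s$ be the coefficient of $\tau^{k-1}$ in $S$. Put $b=\chi SR$,
$\tilde b=\rho^{1/2}b$, and
\begin{align*}
h(\tau,\sigma)&=\chi^2R(\tau)\overline{R(\sigma)}\,
\frac{A(\tau)S(\sigma)-S(\tau)A(\sigma)}{\tau-\sigma},\\
\ell&=\dot h+\tfrac12\big(\{h,\cA\}_x-\{\cA^*,h\}_x\big)
+i\{\tilde b^*,\tilde b\}_x.
\end{align*}
The row $b$ and the Hermitian forms $h$ and $\ell$ have order $0$.

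\begin{proposition}\label{factor}
For $\lambda\ge1$,
\begin{equation}\label{key}
\begin{aligned}
\E\int_I\Big[(\Op(\ell)V,V)&+\frac\lambda2\|\Op(b)V\|^2
+\sum_l\big(\Op(\chi^2s)G_l,G_l\big)\\
&+2\Re\sum_l\big(iG_l,\Op(e_m^*h^l)V\big)\Big]dt
\le\frac C\lambda\,\E\int_I\big(\|F\|^2+\nn V^2\big)dt.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The coefficient of $\sigma^{m-1}$ in $h(\tau,\sigma)$ is $M(\tau)$,
where $M=\chi b=\chi^2SR$. Thus $e_m^*h=M$ and $e_m^*he_m=\chi^2s$. By
(\ref{comp}) and (\ref{fac}),
$$
e(\sigma)^*(h\cA-\cA^*h)e(\tau)
=(\tau-\sigma)h(\tau,\sigma)-P(\tau)\overline{M(\sigma)}
+M(\tau)\overline{P(\sigma)}
=-2i\rho\,b(\tau)\overline{b(\sigma)}.
$$
So $i(h\cA-\cA^*h)=2\tilde b^*\tilde b$. By (S1),
$$
\dot h+i(h\#\cA-\cA^*\#h)=\ell+2\,\tilde b^*\#\tilde b
\quad\mbox{modulo order }-1.
$$
Since $\rho\ge\lambda$, (S1) also gives
\begin{align*}
2\|\Op(\tilde b)V\|^2&\ge\lambda\|\Op(b)V\|^2-C\lambda^{-1}\nn V^2,\\
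2|(F,\Op(M)V)|&\le C\|F\|\big(\|\Op(b)V\|+\lambda^{-1}\nn V\big)
\le\frac\lambda2\|\Op(b)V\|^2+\frac C\lambda\big(\|F\|^2+\nn V^2\big).
\end{align*}
Inserting these three relations in (\ref{ito}) proves (\ref{key}).
\end{proof}

We need the value of $\ell$ only where the square in (\ref{key}) gives
no information.

\begin{lemma}\label{bracket}
Let $Y$ be a smooth deterministic function of $z$ for which (\ref{fac})
holds, so that $\dot h=\partial_th$, and let $\lambda\ge0$. At a point
where $\tau$ is real and $P(\tau)=b(\tau)=0$,
$$
\ell(\tau,\tau)=\chi^2|R|^2\{A,S\}.
$$
If $\chi R\ne0$ at this point, then $A=S=0$ there.
\end{lemma}

\begin{proof}
Differentiating (\ref{comp}) in $(x,\xi)$, we obtain
$$
\ell(\tau,\tau)=\partial_t\big[\chi^2|R|^2(A_\tau S-S_\tau A)\big]
+\Re\{P,\overline M\}_x+i\big\{\overline{\tilde b},\tilde b\big\}_x.
$$
Suppose first that $\chi R\ne0$. Then $b=0$ gives $S=0$, and $P=0$
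gives $A=0$. The three terms equal
$\chi^2|R|^2(A_\tau S_t-S_\tau A_t)$, $\chi^2|R|^2\{A,S\}_x$ and $0$,
as required.

Suppose next that $\chi R=0$. Then the first term vanishes. If
$\chi=0$, then $dM=0$ and $d\tilde b$ is a multiple of the real form
$d\chi$, so the other two terms vanish. If $\chi\ne0$, then $R=0$.
Since $\{R,\bar R\}_x$ is purely imaginary, the last two terms are
$i\rho\chi^2S^2\{R,\bar R\}_x$ and $i\rho\chi^2S^2\{\bar R,R\}_x$.
They cancel.
\end{proof}

\subsection{A G\aa rding inequality on the real roots}

The next lemma is a form of the Kalman--Yakubovich--Popov lemma. The
proof by separation follows the idea of \cite{R}.

\begin{lemma}\label{kyp}
Let $\cA$ be a square matrix and $\fn$ a Hermitian matrix. Suppose that
$v^*\fn v>0$ for every eigenvector $v$ of $\cA$ with a real eigenvalue.
Then $\fn+i(H\cA-\cA^*H)$ is positive definite for some Hermitian $H$.
\end{lemma}

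\begin{proof}
Otherwise, the Hahn--Banach theorem gives $\Gamma\ge0$, $\Gamma\ne0$,
with $\tr\Gamma(\fn+i(H\cA-\cA^*H))\le0$ for all Hermitian $H$. Hence
$\cA\Gamma=\Gamma\cA^*$ and $\tr\Gamma\fn\le0$. Write $\Gamma=BB^*$
with $B$ injective. Then $\cA B=B\cA_0$ for a Hermitian matrix $\cA_0$.
If $(v_j)$ is an orthonormal basis of eigenvectors of $\cA_0$, the
$Bv_j$ are eigenvectors of $\cA$ with real eigenvalues. Thus
$\tr\Gamma\fn=\sum_j(Bv_j)^*\fn Bv_j>0$, a contradiction.
\end{proof}

\begin{proposition}\label{garding}
Let $\fn(Y,\xi,\lambda)$ be a smooth Hermitian form, homogeneous of
degree $0$. Suppose that $\fn(\tau,\tau)>0$ at all real roots of $P$,
for all $Y\in\mathcal Y$ and $(\xi,\lambda)\in\mathbb S_+$. Then
$$
\E\int_I(\Op(\fn)V,V)\,dt\ge c\,\E\int_I\nn V^2dt
-\frac C\lambda\,\E\int_I\big(\nn V^2+\|F\|^2+\|G\|^2\big)dt,
$$
where $c>0$ depends only on $\mathcal Y$ and on the functions $\fn$ and
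$P$.
\end{proposition}

\begin{proof}
The conclusion of Lemma \ref{kyp} is open in the parameters and convex
in $H$. A partition of unity near $\mathcal Y\times\mathbb S_+$
therefore gives a smooth Hermitian form $H(Y,\xi,\lambda)$, which we
extend homogeneously of degree $-1$, such that
$$
\fn+i(H\cA-\cA^*H)\ge2cL^2.
$$
By (\ref{ito}) with $h=H$ and (S1),
$$
\Big|\E\int_I\big(\Op(i(H\cA-\cA^*H))V,V\big)dt\Big|
\le\frac C\lambda\,\E\int_I\big(\nn V^2+\|F\|^2+\|G\|^2\big)dt.
$$
The result follows from (S2).
\end{proof}

\section{Proof of Theorem \ref{main}}

For $\gamma,\varepsilon,\delta>0$, put
\begin{equation}\label{weight}
\varphi=\psi+\frac\gamma2\psi^2-\varepsilon|z-z_0|^2,\qquad
I=[t_0-\delta,t_0+\delta]\cap[0,T],
\end{equation}
and
$$
\mathcal N_\lambda(v)=\sum_{|\beta|\le m-1}\lambda^{2(m-1-|\beta|)}\,
\E\int_I\|e^{\lambda\varphi}D_z^\beta v\|^2dt.
$$
The theorem will follow from the next Carleman estimate.

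\begin{proposition}\label{carleman}
Under (H1)--(H3) there are $\gamma,\varepsilon,\delta,C>0$ with the
following property. Let $v$ solve (\ref{eq}) on $I$, with arbitrary
$f,g_l\in L^2_{\mathcal F}(I;L^2)$. Suppose that $v$ is supported in
$|x-x_0|\le\delta/2$ and has zero Cauchy data at both ends of $I$. Then,
for $\lambda\ge C$,
\begin{equation}\label{car}
\mathcal N_\lambda(v)\le C\,\E\int_I
\Big(\frac1\lambda\|e^{\lambda\varphi}f\|^2
+\|e^{\lambda\varphi}g\|^2\Big)dt.
\end{equation}
\end{proposition}

\begin{proof}
Let $J(z)$ be the list of the coefficients of $p$, $\partial_zp$ and
$q$ at $z$. Let $\mathcal K$ be the compact set of the values $J(z_0)$
for $(p,q)\in\cC$. Put $Y=(J,d\varphi)$ and
$$
P(\tau)=p(z,(\tau,\xi)+i\lambda\,d\varphi),\qquad
Q_l(\tau)=q_l(z,(\tau,\xi)+i\lambda\,d\varphi).
$$
We regard these as functions of $(Y,\xi,\lambda)$. Note that
$d\varphi(z_0)=N$ for all $\gamma$ and $\varepsilon$. Below,
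$\{p,\psi\}$ and $\partial_\zeta p$ are evaluated at
$(z_0,(\tau,\xi)+i\lambda N)$.

\medskip
\emph{Step 1. Local factors.} Fix
$(J^0,\xi^0,\lambda^0)\in\mathcal K\times\mathbb S_+$, with roots
$\tau_k$ and numbers $\theta_k$ as in (H3). In a conic neighborhood of
the base point $(J^0,N,\xi^0,\lambda^0)$ we have $P=P_kR_k$, where the
monic polynomial $P_k$ collects the $m_k$ roots near $\Lambda\tau_k$.
By the Cauchy integral formula its coefficients are smooth. We take the
neighborhood so small that different factors $P_k$ have no common root,
and that $P_k$ has no real root if $\tau_k$ is not real.

We use only the indices $k$ with $\Im\tau_k\le0$. Taking real and
imaginary parts coefficientwise, put $A_k=\Re P_k$ and
$$
\begin{array}{lll}
\rho_k=\Lambda,&S_k=\Lambda^{-1}\Im P_k,&\mbox{if }\Im\tau_k<0,\\[1mm]
\rho_k=\lambda,&S_k=\lambda^{-1}\Im P_k,&
\mbox{if }\tau_k\in\R,\ \lambda^0>0,\\[1mm]
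\rho_k=\lambda,&S_k=\lambda^{-1}\big(\Im P_k-\Im P_k|_{\lambda=0}\big),&
\mbox{if }\tau_k\in\R,\ \lambda^0=0.
\end{array}
$$
These are smooth near the base point. In the third case
$P_k=p_k(z,\zeta+i\lambda\,d\varphi)$, where the factor $p_k$ of $p$ is
holomorphic in $\xi$. For members of $\cC$ it is real for real $\xi$,
by (H2). Hence, for members of $\cC$, we have $P_k=A_k+i\rho_kS_k$ in
all three cases, and in the third case
\begin{equation}\label{zero}
p=A_kR_k,\qquad S_k=\{A_k,\varphi\},\qquad
\{p,\varphi\}=R_kS_k+A_k\{R_k,\varphi\}\qquad\mbox{at }\lambda=0.
\end{equation}

Let $s_k$ be the coefficient of $\tau^{m_k-1}$ in $S_k$. At the base
point $P_k=(\tau-\tau_k)^{m_k}$, and we claim that $s_k=r_k$ there.
This is immediate in the first two cases. In the third,
$s_k=\mathop{\rm Res}_{\tau_k}(S_k/A_k)$, which equals $r_k$ by
(\ref{zero}). In particular $r_k$ is real.

If $\tau_k$ is real, then throughout the neighborhood
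\begin{equation}\label{c}
|R_k|^2\{A_k,S_k\}=c_\varphi
\quad\mbox{wherever $\tau$ is real and }A_k=S_k=0.
\end{equation}
For $\lambda>0$ this follows from $dP=R_k(dA_k+i\lambda\,dS_k)$. For
$\lambda=0$ it follows from (\ref{zero}), which gives
$d\bar p=\bar R_k\,dA_k$ and
$d\{p,\varphi\}=R_k\,dS_k+\{R_k,\varphi\}\,dA_k$.

We now shrink the neighborhood so that, at $z_0$, for all
$(J,\xi,\lambda)\in\mathcal K\times\mathbb S_+$ in it and all real
$\tau_k$,
\begin{equation}\label{open}
\theta_kc_\psi+\Big(\sum_{\Im\tau_j\le0}\theta_js_j\Big)|Q|^2>0
\quad\mbox{if $\tau$ is real and }A_k=S_k=\{p,\psi\}=0.
\end{equation}
This is possible for the following reason. As we approach the base
point, the roots of $P_k$ tend to $\tau_k$. If $\tau_k$ is not
critical, the condition thus becomes void. If $\tau_k$ is critical,
then $A_k(\tau_k)=S_k(\tau_k)=0$ at the base point (use (\ref{zero})
when $\lambda^0=0$). There the inequality follows from (\ref{pc}),
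because the omitted terms $\theta_jr_j$ are negative. It persists
nearby, since by (\ref{c}) we may replace $c_\psi$ with
$|R_k|^2\{A_k,S_k\}$, computed with $\varphi=\psi$, and this is a
continuous function of $(J,\tau,\xi,\lambda)$.

\medskip
\emph{Step 2. Choice of the weight.} Cover
$\mathcal K\times\mathbb S_+$ by finitely many such neighborhoods,
indexed by $\nu$. Choose real smooth functions $\chi_\nu(J,\xi,\lambda)$
supported in them, homogeneous of degree $0$, with
$\sum_\nu\chi_\nu^2>0$ on $\mathcal K\times\mathbb S_+$. For $d\varphi$
close to $N$, Section 2.1 associates with $\chi_\nu$ and the $k$-th
factor a row $b_{\nu k}$ and a form $\ell_{\nu k}$. Put
$$
\ell=\sum_{\nu,k}\theta_{\nu k}\ell_{\nu k},\qquad
\mu=\sum_{\nu,k}\theta_{\nu k}\chi_\nu^2s_{\nu k},\qquad
\fb=\sum_{\nu,k}\theta_{\nu k}b_{\nu k}^*b_{\nu k},\qquad
\fn_0=\ell+\mu\sum_lQ_l^*Q_l.
$$
These are smooth functions of $(Y,\partial_zY,\xi,\lambda)$, affine in
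$\partial_zY$. As functions they do not depend on $\gamma$ or
$\varepsilon$.

Let $Z$ be the compact subset of $\cC\times\mathbb S_+\times\R$ on
which $P(\tau)=0$ and $\fb(\tau,\tau)=0$ at $z_0$. It does not depend
on $\gamma$ or $\varepsilon$. Consider a point of $Z$ and an index
$\nu$ with $\chi_\nu\ne0$ there. Then $\tau$ is a root of exactly one
factor $P_{\nu k}$, say for $k=k(\nu)$, and this factor comes from a
real root. Moreover $R_{\nu k}(\tau)\ne0$, while $R_{\nu j}(\tau)=0$
for $j\ne k$. The Hessian of $\varphi$ enters $c_\varphi$ only through
the term $\overline{\partial_\zeta p}\cdot\varphi''\partial_\zeta p$.
Hence Lemma \ref{bracket} and (\ref{c}) give, on $Z$,
\begin{equation}\label{onZ}
\fn_0(\tau,\tau)=\sum_\nu\chi_\nu^2\Big[\theta_{\nu k(\nu)}
\big(c_\psi+\gamma|\{p,\psi\}|^2-2\varepsilon|\partial_\zeta p|^2\big)
+\Big(\sum_j\theta_{\nu j}s_{\nu j}\Big)|Q|^2\Big].
\end{equation}
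The left side is affine in $(\gamma,\varepsilon)$, with coefficients
continuous on $Z$. The coefficient of $\gamma$ is non-negative. Where
it vanishes, the constant term is positive by (\ref{open}). By
compactness, we can fix $\gamma$ large and then $\varepsilon$ small so
that $\fn_0(\tau,\tau)>0$ on $Z$.

For the same reason, we can then fix $K>0$ so that
$$
\fn=\fn_0+K\fb
$$
satisfies $\fn(\tau,\tau)>0$ at all real roots of $P$, for $z=z_0$ and
on all of $\cC\times\mathbb S_+$. Since $\cC$ is compact, this remains
true for $t\in I$ and $|x-x_0|\le2\delta$, if $\delta$ is small.

\medskip
\emph{Step 3. The estimate.} Let $\pi$ be a smooth map of $\R^n$ into
$\{|x-x_0|\le2\delta\}$, with bounded derivatives, which is the
identity for $|x-x_0|\le\delta$. Then $Y(t,\pi(x))$ and
$(Y,\partial_zY)(t,\pi(x))$ are parameter fields without martingale
part.

Put $w=e^{\lambda\varphi}v$ and $V=(w,D_tw,\dots,D_t^{m-1}w)^\top$.
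Then $\mathcal N_\lambda(v)\le C\,\E\int_I\nn V^2dt$. By Leibniz' rule,
$V$ solves (\ref{sys}) with
\begin{equation}\label{FG}
\|F-e^{\lambda\varphi}f\|\le C\nn V,\qquad
\|G_l-\Op(Q_l)V-e^{\lambda\varphi}g_l\|\le C\lambda^{-1}\nn V.
\end{equation}
Multiply the inequalities (\ref{key}) by $\theta_{\nu k}$ and add them.
The terms with $h^l$ are absent. For $\lambda\ge2K$ and any $c'>0$,
(S1) and (\ref{FG}) give
\begin{align*}
\frac\lambda2\sum_{\nu,k}\theta_{\nu k}\|\Op(b_{\nu k})V\|^2
&\ge K(\Op(\fb)V,V)-C\lambda^{-1}\nn V^2,\\
\sum_l(\Op(\mu)G_l,G_l)&\ge\sum_l(\Op(\mu Q_l^*Q_l)V,V)
-(c'+C\lambda^{-1})\nn V^2-C_{c'}\|e^{\lambda\varphi}g\|^2.
\end{align*}
The symbol $\ell$ formed from the field $Y(t,\pi(x))$ agrees, for
$|x-x_0|\le\delta$, with the function $\ell$ evaluated at
$(Y,\partial_zY)(t,\pi(x))$. By (S3) we may replace the former with the
latter. Thus
$$
\E\int_I(\Op(\fn)V,V)\,dt\le\E\int_I\Big[\Big(c'+\frac C\lambda\Big)\nn V^2
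+\frac C\lambda\|e^{\lambda\varphi}f\|^2
+C_{c'}\|e^{\lambda\varphi}g\|^2\Big]dt.
$$
Bound the left side from below by Proposition \ref{garding}, and use
(\ref{FG}) once more. Taking $c'=c/2$ and $\lambda$ large, we obtain
(\ref{car}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta\in C_0^\infty(\R^{1+n})$ equal $1$ on an open ball $B$
centered at $z_0$. Choose its support inside $|z-z_0|<\delta/2$, and so
small that $\gamma|\psi|\le2$ on it and that $u=0$ on the part of a
neighborhood of it where $\psi>0$. Then $v=\eta u$ satisfies the
assumptions of Proposition \ref{carleman}, with certain right-hand
sides $\tilde f,\tilde g$.

On $B$, the functions $\tilde f,\tilde g$ satisfy (\ref{lot}) with $v$
in place of $u$. Their contribution to the right side of (\ref{car}) is
at most $C\lambda^{-1}\mathcal N_\lambda(v)$, and it is absorbed for
large $\lambda$. Outside $B$ they are square integrable and vanish off
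$\supp\eta\cap\{\psi\le0\}$. On that set, outside $B$, we have
$\varphi\le-\varepsilon|z-z_0|^2\le-c_0<0$. Hence
$\mathcal N_\lambda(v)\le Ce^{-2c_0\lambda}$. Letting
$\lambda\to\infty$, we find that $u=0$ a.s. in $B\cap\{\varphi>-c_0\}$,
which is a neighborhood of $z_0$.
\end{proof}

\section{Proofs of Theorems \ref{back} and \ref{rough}}

\begin{proof}[Proof of Theorem \ref{back}]
Since $p$ is real, (H2) holds. We verify (H3).

If $\lambda>0$, the coefficient of $\tau^{m-1}$ in
$p(z_0,(\tau,\xi)+i\lambda N)$ has imaginary part $m\lambda X\psi>0$.
So there is a root with $\Im\tau_j<0$, and criterion (b) of Section 1
applies. It also applies if $\lambda=0$ and some root is not real,
because such roots come in conjugate pairs.

Suppose that $\lambda=0$ and all roots are real. The polynomial
$\{p,\psi\}$ has degree $m-1$ in $\tau$ and leading coefficient
$mX\psi$. By the residue theorem,
$$
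\sum_jr_j=m\,X\psi(z_0).
$$
Take $\theta_k$ small at the simple critical roots, and $\theta_k=1$ at
all other roots. Since $r_k=0$ at the former,
$\sum_j\theta_jr_j=mX\psi>0$. Hence (\ref{pc}) holds at the simple
critical roots. At the multiple ones it is (\ref{fold}).

It remains to prove the assertions about (\ref{fold}). For elliptic $p$
it is void. For hyperbolic $p$ we use the classical fact that
$d_{z,\zeta}p=0$ at a root $\tau_0$ of multiplicity $k\ge2$. Indeed,
suppose that the derivative of $p$ with respect to some coordinate of
$(z,\xi)$ is not zero. An increment $y$ of this coordinate then
produces the roots $\tau_0+(ay)^{1/k}(1+o(1))$, where $a\ne0$ and all
$k$ branches occur. For one sign of $y$ these are not all real. Thus
$\{p,\{p,\psi\}\}=0$ at multiple roots, and (\ref{fold}) holds.
Finally, the set of $(p,q)\in\cC$ and real unit $\zeta$ with
$p=\partial_\tau p=\{p,\psi\}=0$ is compact, and $(X\psi)|q|^2>0$ on
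it. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tube}]
Consider an integral curve of $X$ over $[t_1,T]$, $0<t_1<T$, that ends
at $(T,y_0)$ with $y_0\in G$. For $z$ near this curve, let $(T,y(z))$
be the endpoint of the integral curve through $z$. For small $a>0$ the
tube $\mathcal T=\{t_1\le t\le T,\ |y-y_0|\le a\}$ is compact in
$(0,T]\times U$, and its top lies in $\{T\}\times G$. The function
$\Psi=t-Ta^{-2}|y-y_0|^2$ satisfies $X\Psi=1$, and $\Psi\le t_1$ on the
bottom and on the side of $\mathcal T$.

Let $\supp u$ be the complement of the largest open set on which $u=0$
a.s. Suppose that it meets the curve at a time larger than $t_1$. Then
$\Psi$ attains its maximum over $\mathcal T\cap\supp u$ at a point
$z_0$ that lies neither on the bottom nor on the side. Theorem
\ref{back} applies at $z_0$ with $\psi=\Psi-\Psi(z_0)$, because at a
critical root either $\zeta_k$ is real or
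$\Im X(z_0,\zeta_k)=\lambda>0$. It gives $z_0\notin\supp u$, a
contradiction. Since the curve can always be prolonged slightly below
$t_1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Use the weight (\ref{weight}) with $\varepsilon=1$, and the parameter
$Y=(p,d\varphi)$. Carry out the factorization of Step 1 in Section 3
near each point of $\mathcal P\times\mathbb S_+$. Keep only the factors
that come from real roots, and give them the weights $\theta_k=1$.
Choose cut-offs $\chi_\nu(p,\xi,\lambda)$ and define $\ell$ and $\fb$
as in Step 2.

Let $\ell'(Y,\xi,\lambda)$ be the value of $\ell$ obtained when $p$ is
constant in $z$ and $\varphi''=N\otimes N$. By Lemma \ref{bracket} and
(\ref{c}), for $p\in\mathcal P$ and $d\varphi=N$ we have
$$
\ell'(\tau,\tau)=\sum_\nu\chi_\nu^2\,|N\cdot\partial_\zeta p|^2
\quad\mbox{if $\tau$ is real and }P(\tau)=\fb(\tau,\tau)=0.
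$$
This is positive, since there is no critical root. Hence there are
$K,\delta_0>0$ such that $\fn=\ell'+K\fb$ satisfies the hypothesis of
Proposition \ref{garding} on
$\mathcal Y=\mathcal P\times\{|d\varphi-N|\le\delta_0\}$. The resulting
constant $c$ does not depend on $\gamma$.

From now on $C_0,C_1,\dots$ are independent of $\gamma$. Given
$\gamma$, choose $\delta$ so small that $Y\in\mathcal Y$ and
$|\varphi''-\gamma N\otimes N|\le C_0$ for $t\in I$ and
$|x-x_0|\le2\delta$. Use the parameter field $Y(t,\pi(x))$, which now
has a martingale part. For $|x-x_0|\le\delta$, It\^o's formula writes
$\ell$ as the sum of a term linear in $\varphi''$, terms linear in
$\dot a_\alpha$ and $\partial_xa_\alpha$, and terms quadratic in
$a_\alpha^l$. Their coefficients are fixed functions of
$(Y,\xi,\lambda)$. So $\ell-\gamma\ell'$ is bounded there independently
of $\gamma$, and so are the symbols $\chi^2s$ and $h^l$ in (\ref{key}).

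Let $v$ be as in Proposition \ref{carleman}, and define $V$ as in Step
3. Now $G=e^{\lambda\varphi}g$ and
$\|F-e^{\lambda\varphi}f\|\le C_\gamma\nn V$. Add the inequalities
(\ref{key}) and use (S2) and (S3). For $\lambda$ large, depending on
$\gamma$, we obtain
$$
\gamma\,\E\int_I(\Op(\fn)V,V)\,dt\le
\E\int_I\Big[C_1\big(\nn V^2+\|G\|^2\big)
+\frac{C_\gamma}\lambda\|F\|^2\Big]dt.
$$
For such $\lambda$ we also have
$\mathcal N_\lambda(v)\le C_2\,\E\int_I\nn V^2dt$, because $d\varphi$
is bounded independently of $\gamma$. By Proposition \ref{garding}, for
$\gamma$ large and then $\lambda$ large,
$$
\gamma\,\mathcal N_\lambda(v)\le\E\int_I
\Big[\frac{C_\gamma}\lambda\|e^{\lambda\varphi}f\|^2
+C_3\|e^{\lambda\varphi}g\|^2\Big]dt.
$$
Apply this to $v=\eta u$ as in the proof of Theorem \ref{main}. The
contribution of $B$ to the right side is at most
$(C_\gamma\lambda^{-1}+C_4)\mathcal N_\lambda(v)$. Fix $\gamma>2C_4$ to
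absorb it. The rest of the argument is unchanged.
\end{proof}

\section{Proof of Theorem \ref{counter}}

We glue separated solutions along thin annuli, in the manner of
Pli\'s \cite{P61} and Kumano-go \cite{K}. The additional point is that
the time factors conserve their energy along every path, so the gluing
works uniformly in $\omega$.

Let $(r,\vartheta)$ be polar coordinates. For large integers $k$, put
$$
n_k=4^k,\qquad \varrho_k=1+2^{-k},\qquad \delta_k=\frac{2^{-k}}{200},
\qquad \nu_k=\frac{n_k}{\varrho_k+2\delta_k}.
$$
Let $y_k$ solve
$$
dy_k'=\Big(-\nu_k^2y_k-\frac{\kappa^2}2y_k'\Big)dt+i\kappa y_k'\,dW_1,
\qquad y_k(0)=1,\quad y_k'(0)=0.
$$
It\^o's formula gives
\begin{equation}\label{energy}
|y_k|^2+\nu_k^{-2}|y_k'|^2=1\quad\mbox{for all }t,\mbox{ a.s.}
\end{equation}

On $[1,\varrho_k+\delta_k]$, put
$$
\sigma_k(r)=(n_k^2r^{-2}-\nu_k^2)^{1/2}
=(1+o(1))\,n_k\sqrt{2(\varrho_k+2\delta_k-r)}.
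$$
Here and below, $o(1)$ is uniform in $r$ as $k\to\infty$. We have
$\sigma_k\asymp2^{3k/2}$ and $|\sigma_k'|=o(\sigma_k^2)$. Let $\phi_k$
solve
$$
\phi_k'=\sigma_k^2-\phi_k^2-\phi_k/r,\qquad \phi_k(1)=\sigma_k(1).
$$
For fixed $a\in(0,1)$ and large $k$, the functions $(1+a)\sigma_k$ and
$(1-a)\sigma_k$ are a strict supersolution and a strict subsolution. So
$\phi_k$ exists on the whole interval, and $\phi_k=(1+o(1))\sigma_k$.

Choose $\Phi_k>0$ with $\Phi_k'=\phi_k\Phi_k$, normalized inductively
by $\Phi_k(\varrho_k)=\Phi_{k-1}(\varrho_k)$. Then
$u_k=y_k(t)\Phi_k(r)e^{in_k\vartheta}$ satisfies
$\Delta u_k=-\nu_k^2u_k$, and hence
$$
d\,\partial_tu_k=\Big(\Delta u_k-\frac{\kappa^2}2\partial_tu_k\Big)dt
+i\kappa\,\partial_tu_k\,dW_1.
$$
For $|r-\varrho_k|\le\delta_k$ and large $k$,
$$
\phi_{k-1}-\phi_k\ge
\Big(\frac{\sqrt2}4-\sqrt{0.03}-o(1)\Big)2^{3k/2}
\ge\frac1{10}\,2^{3k/2}.
$$
Consequently, with $\epsilon_k=\exp(-c\,2^{k/2})$ and $c>0$ small,
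\begin{equation}\label{dom}
\Phi_k\le\epsilon_k\Phi_{k-1}\ \mbox{ on }
[\varrho_k+\tfrac12\delta_k,\varrho_k+\delta_k],\qquad
\Phi_{k-1}\le\epsilon_k\Phi_k\ \mbox{ on }
[\varrho_k-\delta_k,\varrho_k-\tfrac12\delta_k].
\end{equation}
Since $\phi_k\asymp2^{3k/2}$, we also have
$\Phi_{k+1}(\varrho_{k+1})\le\epsilon_k\Phi_k(\varrho_k)$. After
decreasing $c$, it follows that
$\Phi_k\le\Phi_{k-1}(\varrho_{k-1})\le C\epsilon_k$ on
$[1,\varrho_k+\delta_k]$.

Choose cut-offs $0\le\eta_k(r)\le1$, supported in
$(\varrho_{k+1}-\delta_{k+1},\varrho_k+\delta_k)$ and equal to $1$ on
$[\varrho_{k+1}-\frac12\delta_{k+1},\varrho_k+\frac12\delta_k]$, with
$\eta_k^{(j)}=O(2^{jk})$. For $k_0$ large, put
$$
u=\sum_{k\ge k_0}\eta_ku_k\quad\mbox{in }U=\{r<\varrho_{k_0}\}.
$$
By (\ref{energy}), the series for $u$ and $u_t$ converge uniformly in
$(t,\omega,x)$, together with their $x$-derivatives of order at most
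two. So $u$ solves the stated equation, with
$$
f=-\frac{\kappa^2}2u_t-\sum_k[\Delta,\eta_k]u_k.
$$
Consider a point of $U$ in one of the two transition regions of
$\eta_k$. Exactly one other term $u_j$, $j=k\pm1$, is present there,
and $\eta_j=1$. By (\ref{energy}), $|u_j|+|\partial_tu_j|\ge\Phi_j$. By
(\ref{energy}) and (\ref{dom}), if $k_0$ is large,
$$
|u_k|+|\partial_tu_k|+|[\Delta,\eta_k]u_k|\le C^k\Phi_k\le\tfrac12\Phi_j.
$$
Therefore $|[\Delta,\eta_k]u_k|\le\frac12\Phi_j\le|u|+|u_t|$, which
proves the bound on $f$.

Finally, $u=0$ for $r\le1$. For each $t$ and each
$r\in(1,\varrho_{k_0})$, the pair $(u,u_t)$ is a trigonometric
polynomial in $\vartheta$, and it is not zero by (\ref{energy}). So it
vanishes on no arc, and the support of $u$ is as claimed. \qed

\end{document}
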